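# On the classification of $N$-particle group orbits and the number of particles needed to carry a 'shape'

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebdige and Jennings associated to a quantum state a 'shape', the conjugacy class of its isotropy subgroup, and determined the shapes of two qubits under rotations. Here we treat any compact group acting collectively on $N$ particles of any dimension $d$. We show that the least $N$ at which a given subgroup occurs is fixed by a crystallographic restriction on its abelian subgroups, up to an additive term $O(d^{5/2}\log d)$ that depends on neither group. A term linear in $d$ is unavoidable, and the exact value is NP-hard to compute. For qutrits under $SU(3)$ we give a complete solution for every $N$. Two qutrits have 27 shapes, and from $N=6$ onwards the number of shapes is an explicit quartic that depends on the parity of $N$.

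## 1 Introduction

Crystals, elastic materials and the vacua of gauge theories are all catalogued by the symmetry that they leave unbroken. The same idea is useful in quantum information, where a state that breaks a symmetry serves as a reference frame and its residual symmetries survive every symmetric operation [1].

Hebdige and Jennings [2] used this to coarse-grain states by their 'shape', and showed that the shape gives a superselection rule for the simulation of channels. They found the six shapes of two qubits under $SU(2)$. They also suggested a restriction on the rotation axes of $N$ qubits, and noted that the general problem appears very hard, since even the finite subgroups of unitary groups resist classification.

In this work we ask how many particles are needed to carry a given shape. A snowflake illustrates the question. It has a sixfold axis, but a state of five qubits with a sixfold axis is invariant under all rotations about that axis, because five qubits support no sixth harmonic. This obstruction involves only commuting transformations. Our main result is that, for every compact group, such obstructions account for the whole cost of a shape, apart from a number of particles polynomial in $d$. No list of subgroups is needed.

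Section 2 fixes notation and reviews earlier work. Section 3 gives the general result and its limits. Section 4 classifies the shapes of any number of qutrits. The proofs are in the appendices.

## 2 Background and Motivation

Throughout, $d\ge2$ and $G$ is a closed subgroup of $U(d)$ that contains the scalar matrices. A *subgroup* is always closed and contains the scalars, except for the connected semisimple groups $S$ and $S_H$ below. This loses no generality, because any compact symmetry group can be replaced by its image enlarged by phases. We name subgroups, and count their elements, by their images in $PU(d)$.

Let $\mathcal B_N$ be the space of operators on $(\mathbb C^d)^{\otimes N}$, with the action $\mathcal U_g(X)=g^{\otimes N}X(g^\dagger)^{\otimes N}$, and let
$$\mathrm{Iso}(X)=\{g\in G:\ \mathcal U_g(X)=X\}.$$
A subgroup $H$ *occurs at $N$* if $H=\mathrm{Iso}(\rho)$ for a density operator $\rho\in\mathcal B_N$. Its conjugacy class is then a *shape* of $N$ particles. Any Hermitian operator can be used in place of $\rho$, since adding a multiple of the identity and normalising does not change the isotropy. Appending a maximally mixed particle shows that a subgroup occurring at $N$ also occurs at $N+1$. The classification is therefore contained in the *threshold* $N_{\min}(H)$, the least $N\ge1$ at which $H$ occurs.

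### 2.1 Symmetry classes of tensors

For rotations the problem is well understood. Hermann's theorem [3] restricts the axes of a Cartesian tensor. The isotropy subgroups of irreducible representations were found by Michel [4] and by Ihrig and Golubitsky [5]. Olive and Auffray treated even-order tensors [6], and Olive gave an algorithm for every representation of $SO(3)$ [7], which covers $N$ qubits. These methods start from the list of closed subgroups.

For $SU(3)$ the finite subgroups are classical [8, 9]. Luhn [10] studied symmetry breaking by small representations. Merle and Zwicky [11] gave invariants and sufficient conditions for breaking to the exceptional finite subgroups and to several infinite series. We know of no earlier determination of all thresholds, or of the number of shapes.

For a general compact group, Lin et al. [12] show that Michel's necessary condition for an isotropy subgroup is sufficient when all multiplicities exceed $\dim G$. We use a version of this fact in Lemma 7. It does not say how large $N$ must be.

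### 2.2 Related topics in invariant theory and unitary designs

For finite abelian groups, degree bounds for fields of invariants reduce to generating a lattice by short vectors [13]. Our criterion uses lattices in the same way. A linear algebraic group can be enclosed in a group of bounded complexity that differs from it only by a torus [14, 15], and Lemma 2 is a compact version of such a 'toric envelope'. Its proof combines the Jordan–Frobenius commutator argument [16, 17], Turing's observation that semisimple groups cannot be approximated by finite ones [18], and the principle that unitary designs are nets [19]. An envelope discards the abelian data of a subgroup. The step needed here is to restore those data at a bounded additive cost.

### 2.3 Core questions of the present work

1. Which shapes occur for $N$ particles under an arbitrary compact group?
2. How hard is it to decide this exactly?
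3. Is there a complete solution beyond the rotation group?

## 3 Classifying shapes under a general symmetry action

### 3.1 A crystallographic restriction

Fix an orthonormal basis of $\mathbb C^d$, and let $\mathbb T$ be the group of diagonal unitaries. Let
$$Q=\Big\{\lambda\in\mathbb Z^d:\ \sum_i\lambda_i=0\Big\},\qquad \deg\lambda=\tfrac12\sum_i|\lambda_i|,\qquad t^\lambda=\prod_i t_i^{\lambda_i}\quad(t\in\mathbb T).$$
By Pontryagin duality, subgroups of $\mathbb T$ correspond one-to-one to sublattices $\Lambda\subseteq Q$, through the equations $t^\lambda=1$ for $\lambda\in\Lambda$. We write $r(\Lambda)$ for the least $n$ such that $\Lambda$ is generated by vectors of degree at most $n$.

The *crystallographic degree* $\gamma(H)$ is the least $n$ with the following property. In every orthonormal basis, $H\cap\mathbb T$ is the solution set in $G\cap\mathbb T$ of a system of equations $t^\lambda=1$ with $\deg\lambda\le n$. For $G=U(d)$ this is the largest value of $r$ among the lattices of the diagonal parts of $H$.

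**Lemma 1.** *If $H$ is the common stabiliser in $G$ of a family of operators in $\mathcal B_N$, then $\gamma(H)\le N$.*

For qubits this says that the rotations in $H$ about any axis form either the full circle or a cyclic group of order at most $N$. That is the restriction suggested in [2], and it is Hermann's theorem in this setting.

### 3.2 Is the restriction sufficient?

Our main result is a converse that holds uniformly over all groups.

**Theorem 1.** *For every $G\subseteq U(d)$ and every subgroup $H$ of $G$,*
$$\gamma(H)\ \le\ N_{\min}(H)\ \le\ \gamma(H)+16\,d^{5/2}\ln(50d).$$

The group $G$ need not be connected, and $H$ may be finite or continuous. For $G=U(d)$ the degree $\gamma(H)$ is unbounded, so the theorem gives the threshold with relative error tending to zero along any sequence of subgroups for which $\gamma(H)/(d^{5/2}\log d)\to\infty$.

The proof uses the *$n$-closure* $H_{[n]}$, the group of elements of $G$ that fix every $H$-invariant operator in $\mathcal B_n$. Put
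$$k=\lceil15\,d^{5/2}\ln(50d)\rceil .$$

**Lemma 2.** *The group $L=H_{[k]}$ has an open normal subgroup $L^+=SZ$, where $S$ is connected and semisimple and $Z$ is the centre of $L^+$, such that $S\subseteq H$ and $L=HZ$.*

Thus $k$ particles determine $H$ up to a single abelian group $Z$. We then turn each equation $t^\lambda=1$ on $Z$ into a non-zero invariant of the whole of $H$, using a bounded number of extra particles. The upper bound in Theorem 1 therefore needs the restriction in only one basis, namely one that diagonalises $Z$.

The additive term cannot be replaced by an absolute constant.

**Proposition 1.** *Let $G=U(d)$ with $d\ge5$, and let $H$ be generated by the scalars and the even permutation matrices. Then $N_{\min}(H)-\gamma(H)\ge(d-5)/4$.*

### 3.3 Exact thresholds and their complexity

For diagonal groups the restriction is exact.

**Lemma 3.** *Let $G=U(d)$ and $N\ge2$. The diagonal subgroup with lattice $\Lambda$ occurs at $N$ if and only if $r(\Lambda)\le N$.*

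Even this case is computationally hard when $d$ is part of the input.

**Corollary 1.** *For $G=U(d)$, computing $N_{\min}(H)$ from generators of $H$ is NP-hard, even if $H$ is generated by the scalars and diagonal sign matrices.*

### 3.4 Discussion of the section results

The non-abelian structure of a subgroup may be very intricate, but it costs only polynomially many particles. Everything beyond that cost is a question about short generators of a lattice. Corollary 1 shows that no efficient exact rule can be expected for all $d$. In a fixed small dimension an exact rule is possible, as we now show.

## 4 Illustrative Example: $N$ Qutrits Under $SU(3)$ Symmetry Constraints

We take $G=U(3)$. Here $\deg\lambda=\max_i|\lambda_i|$, and we set $\alpha=(1,-1,0)$ and $\beta=(1,1,-2)$. We identify $U(2)$ with the matrices $\mathrm{diag}(g,1)$, taken modulo scalars. Up to conjugacy, every subgroup belongs to exactly one of the families below.

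### 4.1 Monomial subgroups

These permute the three coordinate axes. Let $F\subseteq S_3$ be the induced permutation group, and let $\Lambda$ be the lattice of the diagonal part.

- **Diagonal**, $F=1$. There is one class for each sublattice $\Lambda$, up to permutations of the coordinates.

- **Dihedral**, $F=\mathbb Z_2$, exchanging the first two axes. There are two kinds of lattice.
  - A *rectangular* lattice is generated by $a\alpha$ and $b\beta$ with $a,b\ge0$, and has $r=\max(a,2b)$.
  - A *centred* lattice is generated by $(a\alpha\pm b\beta)/2$ with $a,b\ge1$ of equal parity, and has $r=\max(\frac{a+b}2,b)$.

  We exclude $a=1$, which gives abelian groups. A rectangular lattice with $b\ge1$ carries two classes, distinguished by the sign $(\det g)^b=\pm1$ of the off-diagonal elements. Every other lattice carries one. The only repetitions are that, for each $m\ge1$, the rectangular group $(2,m)$ with sign $-1$ is conjugate to the centred group $(2,2m)$.

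- **Trihedral**, $F=\mathbb Z_3$ or $S_3$. Identify $Q$ with the Eisenstein integers. Then $\Lambda$ is an ideal with a generator $\lambda$, and $r=\deg\lambda$. We exclude $\Lambda=Q$, which gives reducible groups. For $F=\mathbb Z_3$ there is one class for each ideal up to reflection. For $F=S_3$ there is one class for each of $\lambda=0$, $\lambda=n\alpha$ with $n\ge2$, and $\lambda=n\beta$ with $n\ge1$.

### 4.2 Polyhedral subgroups

Let $R:U(2)\to SO(3)$ be the usual homomorphism, and let $\Gamma$ be $SO(3)$ or one of the polyhedral groups $\mathsf T,\mathsf O,\mathsf I$. Define
$$H(\Gamma,\chi,m)=\{g\in U(2):\ R(g)\in\Gamma,\ (\det g)^m=\chi(R(g))\},\qquad m\ge0 .$$
The character $\chi$ is trivial or, when $m\ge1$, may also be a character $\omega$ of order three of $\mathsf T$ or the sign character of $\mathsf O$. We set $n_\Gamma=1,3,4,6$ for $\Gamma=SO(3),\mathsf T,\mathsf O,\mathsf I$ respectively.

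### 4.3 Primitive subgroups

These are $PU(3)$, $SO(3)$ and six finite groups $\Sigma(n)$ of order $n$ [8]. The group $\Sigma(216)$ is the qutrit Clifford group. Table 1 gives the dimension $M_N$ of the space of invariant operators in $\mathcal B_N$.

| $H$ | $PU(3)$ | $SO(3)$ | $\Sigma(36)$ | $\Sigma(60)$ | $\Sigma(72)$ | $\Sigma(168)$ | $\Sigma(216)$ | $\Sigma(360)$ |
|---|---|---|---|---|---|---|---|---|
| $M_2$ | 2 | 3 | 3 | 3 | 2 | 2 | 2 | 2 |
| $M_3$ | 6 | 15 | 21 | 16 | 11 | 7 | 7 | 6 |
| $N_{\min}$ | 1 | 2 | 2 | 3 | 3 | 3 | 3 | 4 |

**Table 1: Primitive subgroups and their thresholds.**

### 4.4 The classification

A single qutrit has the three shapes $PU(3)$, $U(2)$ and $\mathbb T$, according to the degeneracy of its spectrum.

**Theorem 2.** *Let $N\ge2$.*

1. *A monomial subgroup in the list of Section 4.1 occurs at $N$ if and only if $r(\Lambda)\le N$.*
2. *The group $H(\Gamma,\chi,m)$ has threshold $\max(2m,n_\Gamma)$, except that $H(\mathsf O,\mathrm{sgn},2)$ has threshold $5$.*
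3. *The primitive subgroups have the thresholds in Table 1.*

*The number of shapes of $N$ qutrits is $27, 53, 101, 147$ for $N=2,3,4,5$. For $N\ge6$ it is*
$$\frac1{24}\begin{cases}N^4+2N^3+74N^2+160N+312,& N\text{ even},\\ N^4+2N^3+74N^2+130N+225,& N\text{ odd}.\end{cases}$$

### 4.5 Some simple consequences of the classification

Of the 27 shapes of two qutrits, 13 are finite:
$$1,\ \ \mathbb Z_2,\ \ \mathbb Z_3,\ \ \mathbb Z_4,\ \ \mathbb Z_2^2,\ \ S_3,\ \ D_4,\ \ Q_8,\ \ \mathbb Z_3^2,\ \ A_4,\ \ \mathbb Z_3^2\rtimes\mathbb Z_2,\ \ S_4,\ \ \Sigma(36).$$

The thresholds also act as superselection rules. Symmetric operations cannot decrease isotropy [2]. Hence any symmetric operation that takes a state of shape $H$ to fewer than $N_{\min}(H)$ particles strictly enlarges its isotropy, and no later symmetric operation can undo this. For example, three qutrits can have exactly the Clifford symmetry, but every two-qutrit state obtained from such a state by a symmetric operation is fully symmetric.

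## 5 Outlook

We have located the threshold of every shape, for every compact group, to within a term that depends only on $d$, and we have found all thresholds exactly for qutrits. The worst-case additive term lies between $(d-5)/4$ and $16d^{5/2}\ln(50d)$, and we have not determined its true order.

Our constructions use mixed states. Pure states, and states of bosons or fermions, will have different thresholds. It would also be of interest to quantify how strongly a state near the threshold can break the remaining symmetries, since this governs its quality as a reference frame.

## Appendix A: Proofs

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert–Schmidt norm and inner product, and $M^\circ$ for the identity component of $M$. Haar measures are normalised.

Let $\mathcal F_n$ be the span of the functions $g\mapsto\langle Y,\mathcal U_g(X)\rangle$ on $U(d)$, with $X,Y\in\mathcal B_n$. This space is invariant under left and right translation. Moreover $\mathcal F_n\subseteq\mathcal F_{n+1}$, $\mathcal F_m\mathcal F_n\subseteq\mathcal F_{m+n}$ and $|\mathrm{tr}\,g|^2\in\mathcal F_1$. The closures $H_{[n]}$ decrease with $n$. Averaging over $H$ and averaging over $H_{[n]}$ give the same projector on $\mathcal B_n$, so
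$$\int_Hf(gh)\,dh=\int_Hf(h)\,dh=\int_{H_{[n]}}f(x)\,dx\qquad(f\in\mathcal F_n,\ g\in H_{[n]}).\tag{1}$$

### A.1 The restriction

*Proof of Lemma 1.* A diagonal $t$ multiplies each matrix entry of $X\in\mathcal B_N$ by a monomial $t^\lambda$ with $\deg\lambda\le N$. So $t$ fixes $X$ exactly when $t^\lambda=1$ for the monomials of the non-zero entries. ∎

### A.2 The envelope

For a subgroup $M$, let $M^+$ be generated by the elements $e^X\in M$ with $X$ anti-Hermitian and $\|X\|<1/3$. It is open and normal in $M$. It contains every $m\in M$ with $\|m-1\|<1/5$, since the principal logarithm of such an element has norm less than $\pi/10$.

**Lemma 4.** *We have $M^+=SZ$, where $S$ is the commutator subgroup of $M^\circ$ and $Z$ is the centre of $M^+$.*

*Proof.* Write the Lie algebra of $M$ as $\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. Let $e^X$ be a generator of $M^+$. The eigenvalues of $\mathrm{ad}\,X$ have modulus less than $2/3$, so $\mathrm{ad}\,X$ is a polynomial in $\mathrm{Ad}\,e^X$. It therefore preserves $\mathfrak z$ and $\mathfrak s$.

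A torus has a discrete automorphism group, so $X$ commutes with $\mathfrak z$. Derivations of $\mathfrak s$ are inner, so $X=Y+X'$ with $Y\in\mathfrak s$ and $X'$ commuting with $\mathfrak z\oplus\mathfrak s$. Then $X'$ is orthogonal to $[\mathfrak s,\mathfrak s]=\mathfrak s$, which gives $\|X'\|<1/3$. The element $a=e^{X'}=e^{-Y}e^X$ lies in $M^+$, centralises $M^\circ$ and satisfies $\|a-1\|<1/3$. These elements generate $M^+$ together with $S$. It remains to show that any two of them, $a$ and $b$, commute.

Put $c_0=b$ and $c_{j+1}=ac_ja^{-1}c_j^{-1}$. Then
$$\|c_{j+1}-1\|\le2\|a-1\|\,\|c_j-1\|\le\tfrac23\|c_j-1\|.$$
So $c_j$ eventually lies in $M^\circ$ and commutes with $a$.

Now suppose that $a$ commutes with $c_{j+1}$. Then it commutes with $a'=c_jac_j^{-1}$. If $a'\ne a$, there is a joint unit eigenvector $u$ on which they have different eigenvalues. The vectors $u$ and $c_j^{-1}u$ are then eigenvectors of $a$ with different eigenvalues, and hence orthogonal. This forces $\|c_j-1\|\ge\sqrt2$, which is false. So $a$ commutes with $c_j$, and by descending induction with $b$. ∎

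Let $D(g)=\min_\theta\|g-e^{i\theta}1\|$, so that $|\mathrm{tr}\,g|=d-D(g)^2/2$.

**Lemma 5.** *There is a function $\varphi\ge0$ in $\mathcal F_k$ such that $\varphi(g)\le1$ whenever $D(g)\ge1/12$, and such that for every subgroup $M$,*
$$\int_{\{m\in M:\ \|m-1\|\le1/24\}}\varphi(m)\,dm>1 .$$

*Proof.* Let $y=|\mathrm{tr}\,g|/(d-\frac1{288})$ and $\varphi=T_k(y)^2$, where $T_k$ is the Chebyshev polynomial. This is a polynomial of degree $k$ in $y^2$, so it lies in $\mathcal F_k$. If $D(g)\ge1/12$, then $y\le1$ and $\varphi\le1$.

If $\|g-1\|\le1/24$, then $y\ge1+\frac1{384d}$. The inequality $T_k(y)\ge\frac12(y+\sqrt{y^2-1})^k$ gives
$$\varphi(g)\ge\tfrac14\Big(1+\frac1{14\sqrt d}\Big)^{2k}\ge\tfrac14\exp\Big(\frac{2k}{15\sqrt d}\Big)\ge\tfrac14(50d)^{2d^2}.$$

The group $M$ lies on the sphere of radius $\sqrt d$ in $\mathbb R^{2d^2}$. By comparing volumes, a maximal $\frac1{24}$-separated subset of $M$ has at most $(1+48\sqrt d)^{2d^2}$ points. The balls of radius $1/24$ about these points cover $M$ and have equal Haar measure. The domain of integration thus has measure at least $(1+48\sqrt d)^{-2d^2}$. The claim follows because $50d/(1+48\sqrt d)>1.4$ and $1.4^8>4$. ∎

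*Proof of Lemma 2.* Write $L^+=SZ$ and $H^+=S_HZ_H$ as in Lemma 4. For $g\in L$, equation (1) and Lemma 5 give
$$\int_H\varphi(g^{-1}h)\,dh=\int_L\varphi>1 .$$
So $D(g^{-1}h)<1/12$ for some $h\in H$. Since $H$ contains the scalars,
$$\text{every }g\in L\text{ is at distance less than }1/12\text{ from }H.\tag{2}$$
In particular $L=HL^+$. It remains to prove that $S\subseteq H$.

Any subspace of $\mathcal B_1$ preserved by $H$ is preserved by $L$, because its orthogonal projector is an $H$-invariant element of $\mathrm{End}(\mathcal B_1)\cong\mathcal B_2$. We apply this twice.

- The Lie algebra $\mathfrak s_H$ of $S_H$ is preserved by $L$. Hence $\mathfrak s=\mathfrak s_H\oplus\mathfrak s'$, a sum of commuting semisimple ideals.
- The commutative algebra spanned by $Z_H$ is preserved by $L$. It has finitely many minimal projectors, so it commutes with $L^\circ$.

It follows that $H^+$ commutes with $\mathfrak s'$.

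Suppose that $\mathfrak s'\ne0$, and take $Y\in\mathfrak s'$ with $\|Y\|=1/10$. By (2) there is $h\in H$ with $\|h-e^Y\|<1/12$. Then $\|h-1\|<1/5$, so $h\in H^+$. Thus $h$ is orthogonal to $[\mathfrak s',\mathfrak s']=\mathfrak s'$. If $Y$ has eigenvalues $iy_j$, then
$$\|Y\|\,\|e^Y-h\|\ge\mathrm{Re}\langle Y,e^Y-h\rangle=\sum_jy_j\sin y_j\ge0.99\,\|Y\|^2 .$$
This gives $\|e^Y-h\|\ge0.099>1/12$, a contradiction. Hence $S=S_H\subseteq H$ and $L=HZ$. ∎

### A.3 Restoring the abelian data

We use the following result of Kostant [20]. Let $\mathfrak s_{\mathbb C}$ be a complex semisimple Lie algebra. Let $\mu$ be a dominant weight in its root lattice, and let $\mathrm{ht}\,\mu$ be the sum of its coefficients in the simple roots. Then the irreducible module of highest weight $\mu$ occurs in the symmetric power of $\mathfrak s_{\mathbb C}$ of degree $\mathrm{ht}\,\mu$, which is its largest generalised exponent.

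**Lemma 6.** *Let $L^+=SZ$ as above, and fix a basis that diagonalises $Z$. Let $\chi$ be the restriction to $Z$ of a monomial of degree at most $n$, and suppose that $\chi$ is trivial on $S\cap Z$. Then $\mathcal B_{n+\lfloor d^2/2\rfloor}$ contains a unit vector $v$ that is fixed by $S$ and satisfies $\mathcal U_z(v)=\chi(z)v$ for all $z\in Z$.*

*Proof.* Let $V_i$ be the joint eigenspaces of $Z$, with dimensions $d_i$ and characters $\chi_i$. They are $S$-invariant. We have $\chi=\prod_i\chi_i^{n_i}$ with $\sum_in_i=0$ and $\sum_i|n_i|\le2n$. Let $W_i=V_i$ if $n_i\ge0$ and $W_i=V_i^*$ otherwise. The space $W=\bigotimes_iW_i^{\otimes|n_i|}$ embeds equivariantly in $\mathcal B_n$, and $Z$ acts on it by $\chi$.

Write $|n_i|=q_id_i+r_i$ with $0\le r_i<d_i$. The group $S$ acts trivially on $\bigwedge^{d_i}W_i$. By antisymmetrising $q_i$ groups of $d_i$ factors, we find in $W$ a copy of the $S$-module $\bigotimes_iW_i^{\otimes r_i}$. This contains an irreducible module $V_\mu$ of highest weight $\mu=\sum_ir_i\mu_i$, where $\mu_i$ is the highest weight of a constituent of $W_i$.

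The centre of $S$ lies in $S\cap Z$, so it acts trivially on $W$. Hence $\mu$ is in the root lattice. Under a principal $\mathfrak{sl}_2$ subalgebra, a highest weight vector of weight $\mu_i$ generates a module of dimension $2\,\mathrm{ht}\,\mu_i+1$, and this is at most $d_i$. Therefore
$$\mathrm{ht}\,\mu\le\tfrac12\sum_i(d_i-1)^2\le d^2/2 .$$

By Kostant's theorem and the self-duality of $\mathfrak s_{\mathbb C}$, the space $V_\mu\otimes\mathfrak s_{\mathbb C}^{\otimes\mathrm{ht}\,\mu}$ contains a non-zero $S$-invariant vector. Since $\mathfrak s_{\mathbb C}\subseteq\mathcal B_1$ is fixed by $Z$, this vector has the required properties. ∎

**Lemma 7.** *If $H=H_{[n]}$, then $N_{\min}(H)\le n+2\lceil\log_2(d^2+1)\rceil$.*

*Proof.* Let $W$ be the real space of Hermitian $H$-invariant operators in $\mathcal B_n$, and let $m=d^2+1$. Each $g\in G\setminus H$ fixes only a proper subspace of $W$. Compact linear groups are real algebraic. Hence the set of $(g,X_1,\dots,X_m)\in(G\setminus H)\times W^m$ with $g$ fixing every $X_i$ is semialgebraic, and its dimension is at most
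$$d^2+m(\dim W-1)<m\dim W .$$
Its projection to $W^m$ is therefore not onto [21]. So some $X_1,\dots,X_m\in W$ have common stabiliser $H$.

On $\lceil\log_2m\rceil$ pairs of particles, the tensor products of identities and swaps provide $m$ linearly independent Hermitian operators $F_i$ that are invariant under $U(d)$. Then $\mathrm{Iso}(\sum_iX_i\otimes F_i)=H$. ∎

*Proof of Theorem 1.* The lower bound is Lemma 1. For the upper bound, take $L$, $S$ and $Z$ from Lemma 2, and fix a basis that diagonalises $Z$. Choose a system of monomial equations, of least possible maximal degree $n$, that cuts out $H\cap\mathbb T$ in $G\cap\mathbb T$. Then $n$ is finite and $n\le\gamma(H)$. We claim that
$$H_{[n']}=H\qquad\text{for }n'=n+\lfloor d^2/2\rfloor+k .$$

Since $H\subseteq H_{[n']}\subseteq L=HZ$, it is enough to show that every $z\in Z\cap H_{[n']}$ lies in $H$. For this it is enough to show that $\chi(z)=1$ for each monomial $\chi$ of the system.

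The monomial $\chi$ is trivial on $H\cap Z$, which contains $S\cap Z$. Take $v$ from Lemma 6. It is fixed by $H\cap L^+=S(H\cap Z)$. Define
$$\psi(g)=\int_{L^+}\varphi(gb)\,db,\qquad f(g)=\langle v,\mathcal U_g(v)\rangle\,\psi(g).$$
Then $\psi\in\mathcal F_k$ and $f\in\mathcal F_{n'}$. On $L$, the function $\psi$ is constant on the cosets of $L^+$.

Let $J=[L:L^+]=[H:H\cap L^+]$. Lemma 5 applied to $L$ gives $\psi(1)>J$. Every $g\in L\setminus L^+$ has $D(g)\ge1/5$, so $0\le\psi\le1$ on $L\setminus L^+$. Splitting $H$ into $H\cap L^+$ and its complement gives
$$\Big|\int_Hf\Big|\ge\frac{\psi(1)}J-1>0 .$$
On the other hand $f(zh)=\chi(z)f(h)$ for all $h\in H$. Equation (1) now gives $\chi(z)=1$, which proves the claim.

Lemma 7 completes the proof, because for $d\ge2$
$$k+\tfrac12d^2+2\lceil\log_2(d^2+1)\rceil\le16\,d^{5/2}\ln(50d).\qquad∎$$

### A.4 The size of the gap

*Proof of Proposition 1.* If $2N\le d-2$, the $2N$ indices of any matrix entry omit two values and are fixed by a transposition. Every $H$-invariant operator is then invariant under all permutation matrices. Hence $N_{\min}(H)\ge(d-1)/2$.

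The group generated by the scalars and all permutation matrices is the common stabiliser of $\sum_i|ii\rangle\langle ii|$ and $\sum_{i,j}|i\rangle\langle j|$. By Lemma 1, its diagonal part in any basis is cut out by monomials of degree at most $2$.

Let $A$ be the abelian group of permutation matrices that are diagonal in that basis. We need one further monomial that equals the sign on $A$. On each of its orbits in $\{1,\dots,d\}$, the group $A$ acts by the regular representation of a quotient. So the sign of its action on that orbit is a real character occurring in $\mathbb C^d$, and equals one of the diagonal entries $t_j$.

At most $d/2$ orbits have more than one point, and the trivial character also occurs in $\mathbb C^d$. Pairing these entries into ratios $t_j/t_{j'}$ gives the sign as a monomial of degree at most $\lceil d/4\rceil$. Thus $\gamma(H)\le\lceil d/4\rceil\le(d+3)/4$. ∎

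### A.5 Diagonal subgroups

We use the following slice principle [22]. If $X_0$ and $Y$ are Hermitian and $Y$ is normal to the orbit of $X_0$ at $X_0$, then
$$\mathrm{Iso}(X_0+\epsilon Y)=\mathrm{Iso}(X_0)\cap\mathrm{Iso}(Y)\quad\text{for small }\epsilon>0.\tag{3}$$
Indeed, $X_0$ is then the unique point of the orbit nearest to $X_0+\epsilon Y$.

*Proof of Lemma 3.* Necessity follows from Lemma 1 and duality. For sufficiency, let $X_0$ be $\mathrm{diag}(1,\dots,d)$ acting on the first particle, so that $\mathrm{Iso}(X_0)=\mathbb T$.

For each non-zero $\lambda\in\Lambda$ of degree at most $N$, take a product $v_\lambda$ of weight $\lambda$ of off-diagonal matrix units on the last $\deg\lambda$ particles. Its last factor is traceless and $N\ge2$, so it is orthogonal to the tangent space of the orbit. Apply (3) to $Y=\sum(v_\lambda+v_\lambda^\dagger)$, with one term for each pair $\pm\lambda$. ∎

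*Proof of Corollary 1.* MAX-CUT is NP-hard on graphs of maximum degree three [23]. Given such a graph, let $u$ be the least number of edges left uncut. The cases $u\le2$ can be recognised in polynomial time, so assume $u>2$.

Take two disjoint copies of the graph, with edge set $E$, and index a basis by $E\cup\{0\}$. Let $H$ be generated by the scalars and the matrices with $t_0=1$ and $t_e=(-1)^{x_e}$. Here $x\in\mathbb F_2^E$ ranges over the edge sets of even size that meet every vertex evenly. Generators are found by linear algebra.

The lattice $\Lambda$ of $H$ consists of those $\lambda$ whose parity pattern on $E$ is a cut or the complement of a cut. Those whose pattern is a cut form a sublattice of index two. This sublattice is generated in degree $2$, by the monomials $(t_e/t_0)^2$ and by one monomial for the edges at each vertex.

The smallest complement of a cut has $2u$ edges, so the least degree in the other coset is $u$. Hence $r(\Lambda)=u$, and Lemma 3 gives $N_{\min}(H)=u$. ∎

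## Appendix B: $N$-Qutrit Isotropy Subgroups

### B.1 The list of subgroups

**The cases.** A reducible subgroup is either diagonal in some basis or irreducible on a unique plane. In the second case it lies in $U(2)$, and its image in $SO(3)$ is dihedral (possibly infinite), polyhedral or $SO(3)$.

An irreducible subgroup is monomial or primitive. The finite primitive groups are the six listed [8]. If a primitive group is infinite, Clifford's theorem shows that its identity component is irreducible. That component is $SO(3)$ or $PU(3)$, and both are self-normalising.

**Monomial groups.** Let $A$ be the diagonal group with an $F$-invariant lattice $\Lambda$. Subgroups with data $(F,\Lambda)$ correspond to complements of $\mathbb T/A$ in $(\mathbb T/A)\rtimes F$. Up to conjugation by $\mathbb T$ they are classified by $H^1(F,\mathbb T/A)$.

For a 3-cycle $w$, the map $1-w$ is surjective on the torus $\mathbb T/A$, and its kernel is killed by $3$. So $H^1$ vanishes for $F=\mathbb Z_3$ and, by inflation–restriction, for $F=S_3$.

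For $F=\mathbb Z_2$, define $a$ and $b$ by $\Lambda\cap\mathbb Z\alpha=a\mathbb Z\alpha$ and $\Lambda\cap\mathbb Z\beta=b\mathbb Z\beta$. Then $2\Lambda\subseteq a\mathbb Z\alpha+b\mathbb Z\beta$, so $\Lambda$ is rectangular or centred. A circle factor of $\mathbb T/A$ with trivial action contributes $\mathbb Z_2$ to $H^1$. An inverted circle, or a pair of exchanged circles, contributes nothing. This gives the stated numbers of classes.

The dihedral values of $r$ follow from
$$\deg(x\alpha+y\beta)=\max(|x|+|y|,\,2|y|).\tag{4}$$
For an ideal, normalise the roots to Euclidean length one, so that $\frac{\sqrt3}2\deg\lambda\le|\lambda|\le\deg\lambda$. A non-zero, non-unit multiple of $\lambda$ has length at least $\sqrt3|\lambda|$, and hence has larger degree. So $r=\deg\lambda$. An ideal is invariant under reflection exactly when it has a generator proportional to $\alpha$ or $\beta$.

**Polyhedral groups.** The image $\Gamma$ contains two perpendicular half-turns, whose lifts to $U(2)$ have commutator $-1$. So the group contains $-1$, and it is determined by its image in $U(2)/\{\pm1\}\cong SO(3)\times U(1)$ under $(R,\det)$. Goursat's lemma gives the groups $H(\Gamma,\chi,m)$. The characters $\omega$ and $\bar\omega$ are exchanged by $\mathsf O$, and there are no other identifications.

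**Repetitions.** Conjugate diagonal groups are related by a permutation, since they have the same joint eigenvalues.

The image of a dihedral group in $SO(3)$ has a unique principal axis unless $a=2$, and this axis determines $\Lambda$ and the sign. For $a=2$ and $b=0$ there is just one group. For $a=2$ and $b\ge1$, the groups are the $H(D_2,\chi,m)$, defined as in Section 4.2. For each $m$ the three non-trivial characters of $D_2$ are conjugate under $\mathsf O$, which gives exactly the stated repetition.

In a trihedral group, any non-trivial normal diagonal subgroup has three distinct characters and so determines the axes. Suppose that there are two systems of axes, with diagonal parts $A$ and $A'$. Then $A\cap A'$ is trivial, so each of $A$ and $A'$ embeds as an abelian normal subgroup of $\mathbb Z_3$ or $S_3$. Both therefore have order three. There is only one ideal of index three, and $|F|=|H|/3$, so the two systems give the same entry of the list.

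### B.2 Monomial thresholds

Necessity is Lemma 1. For sufficiency, let $X_0$ act on two particles as the projector onto the span of the $F$-orbit of $|12\rangle$ if $F=1$ or $\mathbb Z_3$, and of $|11\rangle$ otherwise. The only product vectors in this span are multiples of the spanning vectors. Hence $\mathrm{Iso}(X_0)=\mathbb T\rtimes F$. The complexified tangent space of the orbit contains each root weight once, and no other weight.

Let $\lambda\in\Lambda$ with $0<\deg\lambda\le N$. Choose $v\ne0$ of weight $\lambda$ orthogonal to the tangent space. This is possible because each root has multiplicity at least two in $\mathcal B_N$. The operator $\sum_{h\in H/A}\mathcal U_h(v)$ is $H$-invariant and lies in the complexified normal space. If $\lambda$ has trivial stabiliser in $F$, its component of weight $\lambda$ is $v$.

Otherwise $\lambda=b\beta$ up to sign and permutation, and we choose
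$$v=|1\rangle\langle3|^{\otimes b}\otimes|2\rangle\langle3|^{\otimes b}\otimes1 .$$
The transposition that fixes $\lambda$ sends $v$ to a linearly independent operator. So the component of weight $\lambda$ is again non-zero.

Taking Hermitian parts, we see that a generic $H$-invariant Hermitian $Y$ in the normal space has a non-zero component at every such $\lambda$. If $r(\Lambda)\le N$, then (3) gives an isotropy group that contains $H$, has permutation group $F$ and has diagonal part $A$. This group is $H$.

### B.3 Polyhedral thresholds

Only representations of $U(2)$ on which $-1$ acts trivially can contain invariants. These are $\det^p\otimes D^j$, with $p\in\mathbb Z$ and $D^j$ of integer spin $j$. The highest weight is $p\beta+j\alpha$.

The space $\mathcal B_N$ has only weights of degree at most $N$, and it contains every irreducible representation of $PU(3)$ whose extremal weights have degree at most $N$. An extremal vector of weight $p\beta+j\alpha$ is a highest weight vector for $U(2)$. By (4), it follows that $\det^p\otimes D^j$ occurs in $\mathcal B_N$ if and only if
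$$\max(|p|+j,\ 2|p|)\le N .$$
Invariants of $H(\Gamma,\chi,m)$ arise exactly when $p=ml$ for an integer $l$ and $D^j$ contains the character $\chi^{-l}$ of $\Gamma$.

For finite $\Gamma$, the trivial character first occurs with $j>0$ at $j=n_\Gamma$, and the invariant there has stabiliser $\Gamma$ in $SO(3)$ [4, 5]. The characters $\omega$ and $\bar\omega$ first occur at $j=2$, and $\mathrm{sgn}$ first occurs at $j=3$. Put $j_\chi=0,2,3$ for $\chi=1,\omega,\mathrm{sgn}$.

*Necessity.* If $m\ge1$, some invariant with $p\ne0$ is needed to break the centre of $U(2)$, so $N\ge2m$. If $\Gamma$ is finite, some invariant with $j>0$ is needed. It has either $j\ge n_\Gamma$, or $j\ge n_\Gamma-1$ and $p\ne0$, so $N\ge n_\Gamma$. For $H(\mathsf O,\mathrm{sgn},2)$, the invariants with even $l$ are also fixed by the matrix $e^{i\pi/4}1\in U(2)$, which is not in the group. An odd $l$ is therefore needed, and $N\ge2+3=5$.

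*Sufficiency.* Take $X_0=|3\rangle\langle3|$ on the first particle, which has isotropy $U(2)$. The element $-1$ acts by $-1$ on its tangent space, so all the representations above are orthogonal to that space. Let $Y=y_0+y_1+y_1^\dagger$, where:

- $y_0$ is a non-zero Hermitian $\Gamma$-invariant in $D^{n_\Gamma}$, omitted if $\Gamma=SO(3)$;
- $y_1$ is a non-zero invariant of $H(\Gamma,\chi,m)$ in $\det^m\otimes D^{j_\chi}$, omitted if $m=0$.

These terms have different central characters, so an element of $U(2)$ fixes $Y$ only if it fixes each of them. By (3), the group occurs at $N=\max(2m,n_\Gamma,m+j_\chi)$. The last entry exceeds the other two only for $H(\mathsf O,\mathrm{sgn},2)$, where it is $5$.

### B.4 Primitive thresholds

We have $M_N(H)=\int_H|\mathrm{tr}\,h|^{2N}dh$. For $PU(3)$ and $SO(3)$ the entries of Table 1 are the standard numbers of invariant tensors, and $M_4(PU(3))=23$.

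The groups $\Sigma(36)$, $\Sigma(72)$ and $\Sigma(216)$ are $\mathbb F_3^2\rtimes K$ with $K=\mathbb Z_4$, $Q_8$ and $SL(2,3)$. Expanding in Weyl operators shows that $M_N$ is the number of orbits of $K$ on $(\mathbb F_3^2)^{N-1}$ (compare [24]). The first two groups $K$ act freely on non-zero vectors, which gives $M_N=1+(9^{N-1}-1)/|K|$. The third has two orbits on vectors and $1+4+2$ orbits on pairs.

For the remaining groups, the values of $|\mathrm{tr}\,h|^2$ are as follows [25], with $\phi$ the golden ratio and multiplicities in brackets:

- $\Sigma(60)$: $9\,[1]$, $1\,[15]$, $0\,[20]$, $\phi^{2}\,[12]$, $\phi^{-2}\,[12]$.
- $\Sigma(168)$: $9\,[1]$, $1\,[63]$, $0\,[56]$, $2\,[48]$.
- $\Sigma(360)$: $9\,[1]$, $1\,[135]$, $0\,[80]$, $\phi^{2}\,[72]$, $\phi^{-2}\,[72]$.

These give the rest of the table, and $M_4(\Sigma(360))=28$.

Any subgroup containing a primitive group $H$ is primitive, and there are only finitely many of them. For finite overgroups this holds because $H$ has a finite centraliser. For conjugates of $SO(3)$ it holds because, by Schur's lemma, $H$ preserves only finitely many bilinear forms up to scale. By choosing a generic invariant operator, we see that $H$ occurs at $N$ if and only if $M_N(H)>M_N(H')$ for every $H'\supsetneq H$.

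Inclusions between the finite groups require divisibility of their orders, and only $\Sigma(60)$ lies in $SO(3)$. Along every possible inclusion $M_3$ strictly decreases, except for $\Sigma(360)\subset PU(3)$, where $M_4$ does. At $N=2$, the only proper primitive subgroups that pass the test are $SO(3)$ and $\Sigma(36)$. This proves parts 1–3 of Theorem 2.

## Appendix C: Counting the Shapes

Put $\nu=N(N+1)/2$, $\ell=\lfloor N/2\rfloor$ and $q=\lfloor N^2/4\rfloor$. The hexagon $P=\{\lambda\in Q:\deg\lambda\le N\}$ contains $6\nu$ non-zero points.

**Lemma 8.** *Exactly $\nu^2$ sublattices $\Lambda\subseteq Q$ of rank two have $r(\Lambda)\le N$.*

*Proof.* Suppose that $\Lambda$ has two independent vectors in $P$, and order its primitive vectors in $P$ by angle. By convexity, two consecutive ones span with the origin a triangle containing no other point of $\Lambda$, so they form a basis. In particular $r(\Lambda)\le N$.

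Taken up to sign, these $V\ge2$ vectors are the vertices of a polygon in the Farey tessellation of $\Lambda$ [26]. The edges of this tessellation are bases, and its triangles are triples $u+v+w=0$ in which any two vectors form a basis. The polygon contains $2V-3$ edges and $V-2$ triangles, so the number of edges minus twice the number of triangles is $1$.

We sum this identity over $\Lambda$. Each edge corresponds to 8 ordered pairs, and each triangle to 12 ordered triples. The required number is therefore
$$\tfrac18\#\{(u,v)\in P^2\text{ of rank two}\}-\tfrac16\#\{(u,v,w)\in P^3\text{ of rank two}:\ u+v+w=0\}.$$

Let $\tau$ be the number of all triples in $P^3$ with sum zero. Of these, $18\nu+1$ have a zero entry. A line through the origin with $2m$ non-zero points of $P$ contains $4m^2$ pairs and $3m(m-1)$ zero-sum triples of non-zero points. These would contribute $m/2$ to the expression above, and the values of $m$ sum to $3\nu$. The required number is thus
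$$\frac{36\nu^2}8-\frac{\tau-18\nu-1}6-\frac{3\nu}2.\tag{5}$$

In the coordinates $(x,y)=(\lambda_1,-\lambda_3)$, the hexagon is given by $|x|,|y|,|x-y|\le N$. Its non-zero points fall into six rotated copies of the sector $\{(n,j):0\le j<n\le N\}$. The intersection of $P$ with its translate by $(n,j)$ is a rectangle with two triangular corners removed, and so
$$\tau=6\nu+1+6\sum_{0\le j<n\le N}\big[(2N-n+1)(2N-j+1)-(N-j)(N-j+1)\big].$$
This is a polynomial in $N$ of degree at most four. Its values at $N=0,\dots,4$ are $1,31,217,811,2191$, so it equals $21\nu^2+9\nu+1$. Substituting in (5) gives $\nu^2$. ∎

We now count the lattices with $r\le N$ that have extra symmetry.

- Up to sign and permutation, the non-zero points of $P$ are $(n,-j,j-n)$ with $1\le n\le N$ and $0\le j\le n/2$. There are $N+q$ of them. This counts both the classes of rank-one lattices and the non-zero ideals up to reflection.
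- A 3-cycle fixes $\nu$ lattices of rank two, since each non-zero ideal has six generators.
- A transposition fixes $N\ell$ rectangular lattices of rank two, and $\sum_{b=1}^N(N-\lfloor b/2\rfloor)=N^2-q$ centred ones.

Burnside's lemma, together with Lemma 8, now counts the diagonal classes.

For the dihedral classes, the rectangular lattices with $a\ne1$ contribute $N(2\ell+1)$. The centred lattices with $a\ne1$ contribute $N^2-q-(N-\ell)$, and there are $\ell$ repetitions. The trihedral classes number $N+q$ for $F=\mathbb Z_3$ and $N+\ell$ for $F=S_3$. The polyhedral and primitive counts follow from parts 2 and 3 of Theorem 2.

| Family | Number of shapes at $N\ge2$ |
|---|---|
| Diagonal | $1+N+q+\frac16\big[\nu^2+2\nu+3(N\ell+N^2-q)\big]$ |
| Dihedral | $N^2-q+2N\ell$ |
| Trihedral | $2N+q+\ell$ |
| Polyhedral | $2,5,12,13$ for $N=2,3,4,5$, and $6\ell+4$ for $N\ge6$ |
| Primitive | $3,7$ for $N=2,3$, and $8$ for $N\ge4$ |

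**Table 2: The shapes of $N$ qutrits by family.**

For $N=2,3,4,5$ the first three rows sum to $22,41,81,126$, so the totals are $27,53,101,147$. For $N\ge6$ the total is
$$\frac{\nu^2+2\nu}6+\frac32N^2+\frac52N\ell+\frac q2+3N+7\ell+13 .$$
Separating even and odd $N$ gives the formula in Theorem 2. ∎
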